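\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\mathbb{S}^1}
\newcommand{\atoms}{\mathcal{X}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\fl}{flat}
\newcommand{\xflat}[1]{\xrightarrow{\fl(#1)}}

\begin{document}

\title[The vortex limit of fractional-gradient energies]{A short proof of the vortex limit of fractional-gradient energies}
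\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Alicandro, Braides, Solci and Stefani on the compactness and $\Gamma$-convergence, as $s\to1^-$, of planar Ginzburg--Landau energies built on the Riesz $s$-gradient. Two elementary linear estimates, each with an error of order $1-s$, reduce the whole statement to the local case. In particular, the recovery sequence is the classical one, and no double integral has to be computed. The argument also removes the uniform $L^\infty$ bound assumed in the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical framework}

For a bounded open set $A\subset\R^2$ and $\e,\lambda>0$, the \emph{Ginzburg--Landau energy} of $v\in H^1(A;\R^2)$ is
\begin{equation*}
\GL_{\e,\lambda}(v;A)
=
\frac{1}{|\log\e|}\int_A\Big(|Dv|^2+\frac{\lambda}{\e^2}\,(|v|^2-1)^2\Big)\di x.
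\end{equation*}
If these energies stay bounded as $\e\to0^+$, the Jacobians $\jac(v)=\det(Dv)$ concentrate at finitely many points. Write $\atoms(E)$ for the set of finite sums of Dirac masses at points of $E$ with integer weights. The precise result goes back to Jerrard~\cite{J99}, Sandier~\cite{S98} and Jerrard and Soner~\cite{JS02}; see also~\cite[Th.~1.1]{ABO05} and, for a short proof,~\cite{AP14}. Flat convergence is recalled in Section~\ref{subsec:flat}.

\begin{theorem}[Compactness and lower bound in the local case]
\label{res:GL}
Let $A\subset\R^2$ be a smooth bounded domain and let $\lambda>0$. Suppose that $\e_k\to0^+$ and that $v_k\in H^1(A;\R^2)$ satisfy $\sup_k\GL_{\e_k,\lambda}(v_k;A)<\infty$. Then there is $\mu\in\atoms(A)$ such that, along a subsequence,
\begin{equation*}
\jac(v_k)\xflat{A}\pi\mu
\qquad\text{and}\qquad
\liminf_{k\to\infty}\GL_{\e_k,\lambda}(v_k;A)\ge2\pi|\mu|(A).
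\end{equation*}
\end{theorem}

\subsection{Fractional framework}

For $s\in(0,1)$, the \emph{Riesz $s$-gradient} of a smooth compactly supported map $u$ on $\R^2$ is
\begin{equation}
\label{eq:s-grad}
D^su(x)=a_s\int_{\R^2}\frac{(u(y)-u(x))\otimes(y-x)}{|y-x|^{3+s}}\di y,
\qquad
a_s=(1-s)\,\frac{2^{s-1}}{\pi}\,\frac{\Gamma(\frac{3+s}2)}{\Gamma(\frac{3-s}2)}.
\end{equation}
It extends by continuity to $H^s$, and $D^s=DI_{1-s}$, where $I_{1-s}$ is the Riesz potential of order $1-s$; see~\cite{SS15,CS19,KS22}. Alicandro, Braides, Solci and Stefani~\cite{ABSS} introduced the energies
\begin{equation*}
\GL^s_\lambda(u;\Omega)
=
\frac{1}{|\log(1-s)|}
\bigg(\int_{\R^2}|D^su|^2\di x+\frac{\lambda}{1-s}\int_\Omega(|u|^2-1)^2\di x\bigg)
\end{equation*}
and described their limit as $s\to1^-$ in terms of the \emph{fractional Jacobian}
\begin{equation*}
\jac^s(u)=\det(D^su)=\jac(I_{1-s}u).
\end{equation*}

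\subsection{Statement of the main result}

Throughout, $\Omega\subset\R^2$ is a non-empty, bounded, simply connected Lipschitz domain. The exterior datum is a compactly supported map $g\in H^1(\R^2;\R^2)\cap L^\infty(\R^2;\R^2)$ with $|g|=1$ near $\partial\Omega$, and $d=\deg(g|_{\partial\Omega},\partial\Omega)$. The admissible maps form the class
\begin{equation*}
H^s_g(\Omega;B_L)
=
\big\{u\in H^s(\R^2;\R^2): u=g\text{ on }\R^2\setminus\Omega,\ \|u\|_{L^\infty}\le L\big\},
\end{equation*}
where $L=\infty$ means that no bound is imposed. For finite $L$, the following is the main theorem of~\cite{ABSS}.

\begin{theorem}[Vortex limit of the fractional energies]
\label{res:main}
Let $\Omega$, $g$ and $d$ be as above. Let $L\in[\|g\|_{L^\infty},\infty]$, $\lambda>0$, and let $s_k\to1^-$ be any sequence.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=5ex,itemsep=1ex]
\item \emph{(Compactness)}
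If $u_k\in H^{s_k}_g(\Omega;B_L)$ and $\sup_k\GL^{s_k}_\lambda(u_k;\Omega)<\infty$, then there is $\mu\in\atoms(\overline\Omega)$ with $\mu(\overline\Omega)=d$ such that, along a subsequence,
\begin{equation}
\label{eq:conv}
\jac^{s_k}(u_k)\xflat{\overline\Omega}\pi\mu.
\end{equation}

\item \emph{($\Gamma$-$\liminf$ inequality)}
If $u_k\in H^{s_k}_g(\Omega;B_L)$ and $\mu\in\atoms(\overline\Omega)$ satisfy~\eqref{eq:conv}, then
\begin{equation}
\label{eq:liminf}
\liminf_{k\to\infty}\GL^{s_k}_\lambda(u_k;\Omega)\ge\pi|\mu|(\overline\Omega),
\end{equation}
and $\mu(\overline\Omega)=d$ whenever the left-hand side is finite.

\item \emph{($\Gamma$-$\limsup$ inequality)}
For every $\mu\in\atoms(\overline\Omega)$ with $\mu(\overline\Omega)=d$, there are maps $u_k\in H^{s_k}_g(\Omega;B_L)$ satisfying~\eqref{eq:conv} and
\begin{equation*}
\limsup_{k\to\infty}\GL^{s_k}_\lambda(u_k;\Omega)\le\pi|\mu|(\overline\Omega).
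\end{equation*}
\end{enumerate}
\end{theorem}

The supremum in~(i) and the finiteness condition for the degree identity in~(ii) are left implicit in~\cite[Th.~1.2]{ABSS}, but both are used in its proof. Appendix~\ref{sec:example} shows that neither can be omitted. Here and below, references to~\cite{ABSS} are to its arXiv version.

\subsection{Strategy of proof}

We keep the basic idea of~\cite{ABSS}, which is to apply Theorem~\ref{res:GL} to $v=I_{1-s}u$ on a neighborhood of $\overline\Omega$, with $\e=\sqrt{1-s}$. As in that paper, we compare Jacobians through the standard inequality~\eqref{eq:jac_dist}. The non-local part of the argument then consists of two estimates:
\begin{align*}
\|I_{1-s}u-u\|_{H^{1/2}(\R^2)}
&\le C(1-s)\big(\|D^su\|_{L^2(\R^2)}+\|u\|_{L^1(\R^2)}\big),
\\
\|D^s(u-g)\|_{L^2(\R^2\setminus\Omega)}
&\le C(1-s)\,\|D^s(u-g)\|_{L^2(\R^2)}.
\end{align*}

The first is read off from the symbol $|\xi|^{s-1}-1$. Its counterpart in~\cite{ABSS}, an $L^2$ estimate for a truncated potential, has the factor $\sqrt{1-s}$. The resulting error is as large as the energy and has to be reabsorbed. With the factor $1-s$, the error tends to zero.

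The second holds because, off the support of a map $w$, the $s$-gradient of $w$ is dominated pointwise by $C(1-s)$ times the absolute value of $(-\Delta)^{s/2}|w|$. It shows that $\jac^s(u)\to\jac(g)$ strongly in $L^1(\R^2\setminus\Omega)$. This one fact gives the support of $\mu$, its total mass, and the flat convergence up to the boundary.

The longest part of the proof in~\cite{ABSS} is the upper bound, which is obtained by estimating the Gagliardo seminorm of truncated vortices region by region. We replace that computation with the inequality $|\xi|^{2s}\le1+|\xi|^2$, applied to the classical recovery sequence.

\subsection{Comments}

Apart from standard facts about Sobolev spaces and the degree, the only result we import is Theorem~\ref{res:GL}, which~\cite{ABSS} imports as well. The constraint $\|u\|_{L^\infty}\le L$ plays no role in our proof. This answers the question, raised in~\cite[Sec.~1.5]{ABSS}, of whether it can be removed.

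That fractional gradients converge strongly outside the domain was observed by Kreisbeck and Sch\"onberger~\cite[Lem.~2.12]{KS22}, for fixed $s$ and at a positive distance from $\Omega$. Our second estimate is a quantitative counterpart for $s\to1^-$ that holds up to $\partial\Omega$; we are not aware of an earlier occurrence. Control up to $\partial\Omega$ is needed because flat convergence on a neighborhood of $\overline\Omega$ does not by itself pass to the restrictions to $\overline\Omega$.

For $\sphere$-valued maps and in a different scaling, Caselli, Freguglia and Picenni~\cite{CFP26} also obtain compactness by combining a spectral representation of the fractional seminorm with the local Ginzburg--Landau theory.

\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} lists the standard facts that we use, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{res:main}. The example in Appendix~\ref{sec:example} is not needed for the proof.

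\section{Preliminaries}
\label{sec:preliminaries}

\subsection{General notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $\widehat u$ for the unitary Fourier transform with phase $e^{-ix\cdot\xi}$. Matrices carry the Frobenius norm. We identify $\R^2$ with $\C$ when convenient, and an integrable function with the measure having it as density. Constants $C$ never depend on $s$ or $k$.

\subsection{Flat norms}
\label{subsec:flat}

Let $\|\varphi\|_{\lip}=\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^\infty}$. For an open set $A$ and a finite signed measure $\nu$, set
\begin{align*}
\|\nu\|_{\fl(A)}&=\sup\Big\{\int_A\varphi\di\nu:\varphi\in\lip_c(A),\ \|\varphi\|_{\lip}\le1\Big\},
\\
\|\nu\|_{\fl(\overline\Omega)}&=\sup\Big\{\int_{\overline\Omega}\varphi\di\nu:\varphi\in\lip(\overline\Omega),\ \|\varphi\|_{\lip}\le1\Big\}.
\end{align*}
Flat convergence means convergence in these norms. Suppose that $\overline\Omega\subset A$. Since $\Omega$ is a Lipschitz domain, each $\varphi\in\lip(\overline\Omega)$ has an extension in $\lip_c(A)$ of norm at most $C\|\varphi\|_{\lip}$. Hence
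\begin{equation}
\label{eq:restrict}
\|\nu\|_{\fl(\overline\Omega)}\le C\big(\|\nu\|_{\fl(A)}+|\nu|(A\setminus\overline\Omega)\big).
\end{equation}

\subsection{Jacobian and degree}

Let $u,v\in H^1(\R^2;\R^2)$. Testing the identity
\begin{equation*}
\jac(v)-\jac(u)=\nabla(v_1-u_1)\times\nabla v_2+\nabla u_1\times\nabla(v_2-u_2)
\end{equation*}
with $\varphi\in\lip_c(A)$ and integrating by parts gives the well-known bound (cf.~\cite[Th.~1]{BN11})
\begin{equation}
\label{eq:jac_dist}
\|\jac(v)-\jac(u)\|_{\fl(A)}\le\|v-u\|_2\,\big(\|Dv\|_2+\|Du\|_2\big).
\end{equation}
The Jacobian of $v$ vanishes on any open set where $|v|=1$, because $(Dv)^Tv=0$ there. Moreover,
\begin{equation}
\label{eq:deg}
\int_{\R^2}\jac(v)\di x=0
\qquad\text{and}\qquad
\int_\Omega\jac(g)\di x=\pi d.
\end{equation}
The first identity follows from the density of $C^\infty_c$ in $H^1$, and the second is the integral formula for the degree. We also use that the degree is additive under products, and that a map of degree zero in $H^{1/2}(\partial\Omega;\sphere)$ equals $e^{i\theta}$ for some $\theta\in H^{1/2}(\partial\Omega;\R)$. For these facts see~\cite{BN95,BBM00,BM21}.

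\subsection{Fractional operators}

On smooth compactly supported functions, the fractional Laplacian of order $s\in(0,1)$ is given by
\begin{equation}
\label{eq:s-lap}
(-\Delta)^{s/2}f(x)=b_s\int_{\R^2}\frac{f(x)-f(y)}{|x-y|^{2+s}}\di y,
\qquad
b_s=s\,\frac{2^{s-1}}{\pi}\,\frac{\Gamma(1+\frac s2)}{\Gamma(1-\frac s2)}.
\end{equation}
Unlike $a_s$, the constant $b_s$ has a positive limit as $s\to1^-$. Thus
\begin{equation}
\label{eq:ratio}
a_s/b_s\le C(1-s)\quad\text{for }s\in[\tfrac34,1).
\end{equation}

The operators $I_{1-s}$, $D^s$ and $(-\Delta)^{s/2}$ have symbols $|\xi|^{s-1}$, $i\xi|\xi|^{s-1}$ and $|\xi|^s$, respectively. For scalar or vector-valued $u\in H^s$,
\begin{equation}
\label{eq:norms}
\|D^su\|_2^2=\|(-\Delta)^{s/2}u\|_2^2=\int_{\R^2}|\xi|^{2s}|\widehat u|^2\di\xi
=\kappa_s\int_{\R^2}\int_{\R^2}\frac{|u(x)-u(y)|^2}{|x-y|^{2+2s}}\di x\di y,
\end{equation}
where $\kappa_s>0$ depends only on $s$; see~\cite{SS15} and~\cite[Sec.~3]{DPV12}. Since $|\xi|^{2s}\le1+|\xi|^2$, every $u\in H^1(\R^2;\R^2)$ satisfies
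\begin{equation}
\label{eq:H1}
\|D^su\|_2^2\le\|Du\|_2^2+\|u\|_2^2
\qquad\text{and}\qquad
\lim_{s\to1^-}\|D^su-Du\|_2=0.
\end{equation}
The limit follows by dominated convergence in the Fourier variable (see~\cite{BCM21} for general exponents).

\section{Proof of Theorem~\ref{res:main}}
\label{sec:proof}

Fix a smooth bounded domain $A\supset\overline\Omega$ so close to $\Omega$ that $|g|=1$ on $A\setminus\Omega$. We may assume that $s_k\ge\frac34$ for all $k$, and we set
\begin{equation*}
\sigma_k=1-s_k,
\qquad
\e_k=\sqrt{\sigma_k},
\qquad
\ell_k=|\log\sigma_k|=2|\log\e_k|.
\end{equation*}
Note that $\ell_k\ge1$ and $\sigma_k\ell_k\to0$.

\subsection{Two linear estimates}

In the next two lemmas, $s\in[\frac34,1)$ and $C$ is an absolute constant.

\begin{lemma}[Distance from the Riesz potential]
\label{res:riesz}
If $u\in H^s(\R^2;\R^2)$ has compact support, then $I_{1-s}u\in H^1(\R^2;\R^2)$ and
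\begin{equation*}
\|I_{1-s}u-u\|_2+\|I_{1-s}u-u\|_4\le C(1-s)\big(\|D^su\|_2+\|u\|_1\big).
\end{equation*}
\end{lemma}

\begin{proof}
For $t>0$, the mean value theorem gives $|t^{s-1}-1|\le(1-s)\,|\log t|\max\{1,t^{-1/4}\}$. Since $|\log t|\le4\max\{t^{1/4},t^{-1/4}\}$, we obtain
\begin{equation*}
\max\{1,t^{1/2}\}\,|t^{s-1}-1|\le4(1-s)
\begin{cases}
t^s&\text{if }t\ge1,\\
t^{-1/2}&\text{if }t<1.
\end{cases}
\end{equation*}
Taking $t=|\xi|$ and using $|\widehat u|\le\|u\|_1$, we find
\begin{equation*}
\|I_{1-s}u-u\|_{H^{1/2}}^2
\le C(1-s)^2\bigg(\|D^su\|_2^2+\|u\|_1^2\int_{|\xi|<1}\frac{\di\xi}{|\xi|}\bigg).
\end{equation*}
The last integral equals $2\pi$, and $H^{1/2}(\R^2)$ embeds in $L^2\cap L^4$. This proves the estimate. Finally, $DI_{1-s}u=D^su\in L^2$.
\end{proof}

\begin{lemma}[Fractional gradient off the support]
\label{res:outside}
If $w\in H^s(\R^2;\R^2)$ vanishes outside a compact set $K$, then
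\begin{equation*}
\|D^sw\|_{L^2(\R^2\setminus K)}\le C(1-s)\,\|D^sw\|_2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $f=|w|$. Since $|f(x)-f(y)|\le|w(x)-w(y)|$, formula~\eqref{eq:norms} shows that $f\in H^s$ and $\|(-\Delta)^{s/2}f\|_2\le\|D^sw\|_2$. For $x\notin K$, the kernels in~\eqref{eq:s-grad} and~\eqref{eq:s-lap} are bounded near $K$. By mollification, these formulas therefore hold for $w$ and $f$ at almost every $x\notin K$. At such points,
\begin{equation*}
|D^sw(x)|\le a_s\int_K\frac{f(y)}{|x-y|^{2+s}}\di y=-\frac{a_s}{b_s}\,(-\Delta)^{s/2}f(x).
\end{equation*}
It remains to take $L^2$ norms and use~\eqref{eq:ratio}.
\end{proof}

\subsection{Sequences of bounded energy}

The following consequence of the two lemmas serves for all three claims.

\begin{proposition}
\label{res:bounded}
Let $u_k\in H^{s_k}_g(\Omega;B_L)$ satisfy $\sup_k\GL^{s_k}_\lambda(u_k;\Omega)<\infty$, and let $v_k=I_{1-s_k}u_k$. Then
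\begin{gather}
\label{eq:close}
\|Dv_k\|_2\le C\sqrt{\ell_k},
\qquad
\|v_k-u_k\|_2+\big\||v_k|^2-|u_k|^2\big\|_2\le C\sigma_k\sqrt{\ell_k},
\\
\label{eq:mass}
\int_{A\setminus\Omega}|\jac(v_k)|\di x\to0,
\qquad
\int_\Omega\jac(v_k)\di x\to\pi d.
\end{gather}
\end{proposition}

\begin{proof}
The first bound holds because $Dv_k=D^{s_k}u_k$. The energy bound also gives $\int_\Omega(|u_k|^2-1)^2\di x\le C$. As $u_k=g$ outside $\Omega$, it follows that $\|u_k\|_1+\|u_k\|_4\le C$. Now Lemma~\ref{res:riesz} and the inequality
\begin{equation*}
\big\||v_k|^2-|u_k|^2\big\|_2\le\|v_k-u_k\|_4\,\big(\|v_k-u_k\|_4+2\|u_k\|_4\big)
\end{equation*}
yield~\eqref{eq:close}.

Next, apply Lemma~\ref{res:outside} with $w=u_k-g$ and $K=\overline\Omega$, and apply~\eqref{eq:H1} to $g$. Since $\partial\Omega$ is a null set,
\begin{equation*}
\|Dv_k-Dg\|_{L^2(\R^2\setminus\Omega)}\le C\sigma_k\sqrt{\ell_k}+\|D^{s_k}g-Dg\|_2\to0.
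\end{equation*}
Hence $\jac(v_k)\to\jac(g)$ in $L^1(\R^2\setminus\Omega)$. The first limit in~\eqref{eq:mass} follows because $\jac(g)=0$ on $A\setminus\overline\Omega$. The second follows from~\eqref{eq:deg}:
\begin{equation*}
\int_\Omega\jac(v_k)=-\int_{\R^2\setminus\Omega}\jac(v_k)
\to-\int_{\R^2\setminus\Omega}\jac(g)=\int_\Omega\jac(g)=\pi d.
\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of claims (i) and (ii)}

Let $(u_k)$ have bounded energy and let $v_k=I_{1-s_k}u_k$, so that $\jac^{s_k}(u_k)=\jac(v_k)$. Since $|u_k|=1$ on $A\setminus\Omega$, estimate~\eqref{eq:close} gives
\begin{equation*}
\frac12\int_A(|v_k|^2-1)^2\di x\le\int_\Omega(|u_k|^2-1)^2\di x+C\sigma_k^2\ell_k.
\end{equation*}
Multiplying by $\lambda/(\sigma_k\ell_k)$ and adding the gradient terms, we get
\begin{equation}
\label{eq:compare}
\tfrac12\GL_{\e_k,\lambda/2}(v_k;A)\le\GL^{s_k}_\lambda(u_k;\Omega)+C\sigma_k.
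\end{equation}
By Theorem~\ref{res:GL} and~\eqref{eq:compare}, there is $\mu\in\atoms(A)$ such that, along a subsequence,
\begin{equation*}
\jac(v_k)\xflat{A}\pi\mu
\qquad\text{and}\qquad
\liminf_{k\to\infty}\GL^{s_k}_\lambda(u_k;\Omega)\ge\pi|\mu|(A).
\end{equation*}
The first limit in~\eqref{eq:mass} shows that $\mu$ has no atom in $A\setminus\overline\Omega$. The same limit and~\eqref{eq:restrict}, with $\nu=\jac(v_k)-\pi\mu$, then give~\eqref{eq:conv}. Testing~\eqref{eq:conv} with $\varphi=1$ and using the second limit in~\eqref{eq:mass}, we find $\mu(\overline\Omega)=d$. This proves~(i), together with~\eqref{eq:liminf} along the subsequence.

In~(ii) there is nothing to prove if the lower limit is infinite. Otherwise, apply the argument above to a subsequence of bounded energy that attains the lower limit. The measure it produces is the given $\mu$, because flat limits on $\overline\Omega$ are unique.
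\qed

\subsection{Proof of claim (iii)}

We use the standard vortex configuration of the local theory (cf.~\cite{BBH94}), and recall its construction for completeness.

\medskip

\textit{Step 1}.
Suppose that $\mu=\sum_{j=1}^Nd_j\delta_{x_j}$, with distinct points $x_j\in\Omega$, $d_j=\pm1$ and $\sum_jd_j=d$. Choose $r>0$ so that the discs $B_r(x_j)$ have disjoint closures contained in $\Omega$, and set
\begin{equation*}
p_j(x)=\Big(\frac{x-x_j}{|x-x_j|}\Big)^{d_j}\in\C,
\qquad
p=p_1\cdots p_N.
\end{equation*}
On $\partial\Omega$ the map $g/p$ has degree zero, so $g=e^{i\theta}p$ there for some $\theta\in H^{1/2}(\partial\Omega;\R)$. Near $\overline{B_r(x_j)}$ the map $p_j/p$ has a smooth phase. We can therefore extend $\theta$ to a function in $H^1(\Omega)$ such that $e^{i\theta}p=p_j$ on each $B_r(x_j)$. For $k$ so large that $\e_k<r$, define
\begin{equation*}
u_k=e^{i\theta}p\,\prod_{j=1}^N\min\Big\{1,\frac{|x-x_j|}{\e_k}\Big\}\quad\text{in }\Omega,
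\qquad
u_k=g\quad\text{in }\R^2\setminus\Omega.
\end{equation*}
Then $u_k\in H^1(\R^2;\R^2)$ and $|u_k|\le\|g\|_\infty\le L$, so $u_k$ is admissible.

On $B_{\e_k}(x_j)$ the map $u_k$ is $(x-x_j)/\e_k$ or its conjugate, and $|u_k|=1$ in the rest of $A$. On $B_r(x_j)\setminus B_{\e_k}(x_j)$ we have $|Du_k|=|x-x_j|^{-1}$, and outside the discs $B_r(x_j)$ the map $u_k$ does not depend on $k$. Consequently,
\begin{equation*}
\|Du_k\|_2^2\le\pi N\ell_k+C,
\qquad
\int_\Omega(|u_k|^2-1)^2\di x\le\pi N\sigma_k,
\end{equation*}
and, in $A$,
\begin{equation*}
\jac(u_k)=\sum_{j=1}^N\frac{d_j}{\e_k^2}\,\mathbf 1_{B_{\e_k}(x_j)}\xflat{A}\pi\mu.
\end{equation*}

The upper bound now follows from~\eqref{eq:H1}:
\begin{equation*}
\GL^{s_k}_\lambda(u_k;\Omega)
\le\frac{\|Du_k\|_2^2+\|u_k\|_2^2+\lambda\pi N}{\ell_k}
\le\pi N+\frac C{\ell_k}.
\end{equation*}
In particular, Proposition~\ref{res:bounded} applies. By~\eqref{eq:jac_dist} and~\eqref{eq:close}, the maps $v_k=I_{1-s_k}u_k$ satisfy
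\begin{equation*}
\|\jac(v_k)-\jac(u_k)\|_{\fl(A)}\le C\sigma_k\ell_k\to0.
\end{equation*}
Thus $\jac(v_k)\xflat{A}\pi\mu$, and~\eqref{eq:conv} follows from~\eqref{eq:restrict} and~\eqref{eq:mass}.

\medskip

\textit{Step 2}.
For a general $\mu$, replace each atom $m\delta_x$ with $|m|$ unit atoms of the sign of $m$, placed in $\Omega\cap B_{1/n}(x)$, all new points being distinct. The resulting measures $\mu_n$ are as in Step~1, have the same total variation as $\mu$, and converge to $\mu$ in $\fl(\overline\Omega)$. Let $(u_{n,k})_k$ be the sequence constructed for $\mu_n$. Choose $k_1<k_2<\cdots$ so that, for $k\ge k_n$,
\begin{equation*}
\|\jac^{s_k}(u_{n,k})-\pi\mu_n\|_{\fl(\overline\Omega)}\le\frac1n,
\qquad
\GL^{s_k}_\lambda(u_{n,k};\Omega)\le\pi|\mu|(\overline\Omega)+\frac1n.
\end{equation*}
The maps $u_k=u_{n,k}$ for $k_n\le k<k_{n+1}$, and $u_k=g$ for $k<k_1$, have the required properties.
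\qed

\appendix

\section{The role of the energy bound}
\label{sec:example}

We show that, without an energy bound, \eqref{eq:conv} does not imply $\mu(\overline\Omega)=d$, even for finite $L$. Let $\Omega=(-1,1)\times(0,1)$ and $L=2$. Let $g\in C^\infty_c(\R^2;[0,1])$ equal $1$ near $\overline\Omega$. Viewed as a complex-valued map, $g$ has $d=0$ and $\jac^s(g)=0$.

Fix $s\in(\frac12,1)$, a real function $\chi\in C^\infty_c((-1,1))$, and a non-zero $\phi\in C^\infty_c((0,1))$ with $\phi\ge0$. Define the Schwartz function $\psi$ by $\widehat\psi(\beta)=(1+\beta^2)^{(s-1)/2}\,\widehat\phi(\beta)$. It is positive, being the convolution of $\phi$ with a Bessel kernel. Writing $x=(x_1,x_2)$, set
\begin{equation*}
w_n=n^{\frac12-s}e^{inx_1}\chi(x_1)\phi(nx_2),
\qquad
z_n=n^{-\frac12}e^{inx_1}\chi(x_1)\psi(nx_2).
\end{equation*}
Then $g+w_n\in H^s_g(\Omega;B_2)$ for large $n$. Substituting $\xi=(n+\alpha,n\beta)$ and writing $\rho_n=|(1+\alpha/n,\beta)|$, we obtain by dominated convergence
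\begin{equation*}
\|D^sw_n-Dz_n\|_2^2
=\int_{\R^2}|\widehat\chi(\alpha)\widehat\phi(\beta)|^2
\Big(\rho_n^s-\rho_n(1+\beta^2)^{\frac{s-1}2}\Big)^2\di\alpha\di\beta\to0.
\end{equation*}
The gradients $Dz_n$ are bounded in $L^2$ and tend to zero in $L^1$, while $D^sg\in L^2\cap L^\infty$. Hence $\jac^s(g+w_n)-\jac(z_n)\to0$ in $L^1$. On the other hand,
\begin{equation*}
\jac(z_n)=-\tfrac12\,\chi(x_1)^2\,\partial_{x_2}\big(\psi(nx_2)^2\big)
\xflat{\overline\Omega}\nu,
\end{equation*}
where $\nu$ is the measure $\frac12\psi(0)^2\chi(x_1)^2\di x_1$ on the side $\{x_2=0\}$.

Now take $s=s_k$ and choose $\chi$ supported in $(-\frac1k,\frac1k)$ so that $\nu$ has mass $\pi$. For $n_k$ large enough, the admissible maps $u_k=g+w_{n_k}$ satisfy~\eqref{eq:conv} with $\mu=\delta_0$, although $d=0$. If $\nu$ is given mass $k$ instead, each $u_k$ still has finite energy, but no subsequence of $\jac^{s_k}(u_k)$ converges in $\fl(\overline\Omega)$.

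\end{document}
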